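\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\spex}{\operatorname{spex}}
\newcommand{\exlin}{\operatorname{ex}^{\mathrm{lin}}}
\newcommand{\spexlin}{\operatorname{spex}^{\mathrm{lin}}}
\newcommand{\A}{\mathbf A}

\title{Below F\"uredi's constant: spectral Tur\'an bounds for\\ complete bipartite graphs and their expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang and Gao proved that an $n$-vertex linear $r$-graph with no expansion of $K_{s,t}$ has spectral radius at most $\bigl(\frac{(t-s+1)^{1/s}}{r-1}+o(1)\bigr)n^{1-1/s}$. This extends the graph bounds of F\"uredi (1996) and Nikiforov (2010). We show that the constant is not optimal for any $r\ge2$, $s\ge4$ and $t\ge s+2$. The number $t-s+1$ can be replaced by $t-s+3-\sqrt{t-s+3}$, and more generally by the least zero of a suitable Laguerre polynomial. In particular, we improve the leading constant in F\"uredi's bound for the classical Zarankiewicz problem. For all $t\ge s\ge3$ we also reduce the error term of Fang and Gao to $O(n^{1-2/s})$. The proof applies a Poisson limit of Delsarte's inequalities inside common neighbourhoods.
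\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph, or $r$-graph, is \emph{linear} if two distinct edges share at most one vertex. The \emph{expansion} $K_{s,t}^+$ is the $r$-graph obtained from $K_{s,t}$ by adding $r-2$ new vertices to each edge, with disjoint sets for distinct edges. The \emph{spectral radius} $\rho(H)$ of an $r$-graph $H$ is that of its adjacency tensor \cite{CD}. That is, it is the largest $|\theta|$ for which the equations
\begin{equation}\label{eq:eigen}
 \theta x_v^{r-1}=\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}x_u\qquad(v\in V(H))
\end{equation}
have a nonzero complex solution.

Let $\exlin_r(n,K_{s,t}^+)$ and $\spexlin_r(n,K_{s,t}^+)$ be the maximum number of edges and the maximum spectral radius of a $K_{s,t}^+$-free linear $r$-graph on $n$ vertices. For $r=2$ these are the usual $\ex(n,K_{s,t})$ and $\spex(n,K_{s,t})$. Let $z(n,n;s,t)$ be the maximum number of edges in a bipartite graph with two classes of size $n$ in which no $s$ vertices of the first class have $t$ common neighbours.

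\subsection{Previous results}

Fix $t\ge s\ge2$. K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} proved that $\ex(n,K_{s,t})=O(n^{2-1/s})$; their argument gives the leading constant $\frac12(t-1)^{1/s}$. F\"uredi \cite{Fu} improved this to
\[
 2\ex(n,K_{s,t})\le z(n,n;s,t)\le (t-s+1)^{1/s}n^{2-1/s}+O(n^{2-2/s}).
\]
Nikiforov \cite{Ni} proved the spectral version
\[
 \spex(n,K_{s,t})\le (t-s+1)^{1/s}n^{1-1/s}+O(n^{1-2/s}).
\]
The constant is sharp for $s=2$ \cite{Fu2} and for $s=t=3$ \cite{Br}. The exponent is sharp for $t>(s-1)!$ \cite{ARS}. To our knowledge the constant has not been improved for any pair $(s,t)$. It is still the benchmark in recent work such as \cite{Ya}.

For linear hypergraphs, Gao and Chang \cite{GC} extended the K\H{o}v\'ari--S\'os--Tur\'an bound, and spectral bounds were obtained in \cite{FGCH,SFK}. The best previous result is the following theorem of Fang and Gao \cite{FG}, which answers a question of She, Fan and Kang \cite{SFK}. For $r\ge3$ and $t\ge s\ge3$,
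\begin{equation}\label{eq:FG}
 \spexlin_r(n,K_{s,t}^+)\le\frac{(t-s+1)^{1/s}}{r-1}\,n^{1-1/s}
 +O\bigl(n^{1-1/(s-1)}+n^{1-2/s+2/s^2}\bigr).
\end{equation}

\subsection{New results}

Write $(x)_i=x(x-1)\cdots(x-i+1)$, with $(x)_0=1$. For integers $g\ge0$ and $m\ge1$, let $\ell_m(g)$ be the least zero of the Laguerre polynomial
\begin{equation}\label{eq:laguerre}
 m!\,L_m^{(g+m-1)}(\mu)=\sum_{i=0}^m\binom mi (g+2m-1)_i\,(-\mu)^{m-i},
\end{equation}
all of whose zeros are real and positive. For example,
\begin{equation}\label{eq:l12}
 \ell_1(g)=g+1,\qquad \ell_2(g)=g+3-\sqrt{g+3}.
\end{equation}
Put
\[
 \Lambda(s,t)=\min_{1\le m\le s/2}\ell_m(t-s).
\]

\begin{theorem}\label{thm:main}
Fix $r\ge2$ and $t\ge s\ge3$, and let $\Lambda=\Lambda(s,t)$. Then
\begin{align}
 \spexlin_r(n,K_{s,t}^+)&\le\frac{\Lambda^{1/s}}{r-1}\,n^{1-1/s}+O(n^{1-2/s}),\label{eq:main1}\\
 \exlin_r(n,K_{s,t}^+)&\le\frac{\Lambda^{1/s}}{r(r-1)}\,n^{2-1/s}+O(n^{2-2/s}),\label{eq:main2}\\
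 z(n,n;s,t)&\le\Lambda^{1/s}n^{2-1/s}+O(n^{2-2/s}).\label{eq:main3}
\end{align}
\end{theorem}

The previous constant is the term $m=1$ of the minimum. The next proposition measures the gain from the other terms.

\begin{proposition}\label{prop:size}
Let $t\ge s\ge3$. Then $\Lambda(s,t)\le t-s+1$, and the following hold.
\begin{enumerate}
\item[(a)] If $s\ge4$ and $t\ge s+2$, then
\[
 \Lambda(s,t)\le t-s+3-\sqrt{t-s+3}<t-s+1.
\]
\item[(b)] For fixed $s\ge4$, we have $\Lambda(s,t)\le t-\eta_{\lfloor s/2\rfloor}\sqrt t+O_s(1)$. Here $\eta_m$ is the largest zero of the probabilists' Hermite polynomial $\mathrm{He}_m$, so $\eta_2=1$ and $\eta_3=\sqrt3$.
\item[(c)] If $s+2\le t\le2s$, then $\Lambda(s,t)\le\frac12(t-s)+O(\sqrt{t-s})$, with an absolute implied constant.
\end{enumerate}
\end{proposition}

Thus Theorem~\ref{thm:main} lowers the leading constant in \eqref{eq:FG}, and in the theorems of F\"uredi and Nikiforov, whenever $s\ge4$ and $t\ge s+2$. For example, $\ex(n,K_{4,10})$ has order $n^{7/4}$, and the upper bound on its coefficient drops from $\frac12 7^{1/4}$ to $\frac12 6^{1/4}$. The error term in \eqref{eq:FG} is improved by a power of $n$ for all $t\ge s\ge3$. When $s=3$ or $t\le s+1$, we claim only this improvement of the error term. Since $K_{s,t}^+$ is a Berge copy of $K_{s,t}$, the bounds also apply to linear $r$-graphs with no Berge-$K_{s,t}$.

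\subsection{Method}

As in F\"uredi's argument, we fix $s-2$ vertices and consider the traces of all other neighbourhoods on their common neighbourhood $D$. In a $K_{s,t}$-free graph any two traces share at most $t-1$ points. At the critical density there are about $|D|^{s/2}$ traces, of size about $|D|^{1/2}$. We regard them as a code and use the positivity behind Delsarte's linear programming bound \cite{De}. In this range the relevant kernels converge to Charlier polynomials, and there are enough codewords to use every degree up to $s-1$. Our test polynomials have the Christoffel--Darboux form used in coding theory by McEliece, Rodemich, Rumsey and Welch \cite{MRRW} and by Levenshtein \cite{Le}.

Section~\ref{sec:poly} constructs the polynomials, and Section~\ref{sec:sets} proves the inequality for set systems. Section~\ref{sec:shadow} deals with overlapping hyperedges. Section~\ref{sec:proof} averages the resulting local inequality against a Perron vector. Apart from textbook facts, the proof is self-contained.

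\section{Test polynomials}\label{sec:poly}

The monic Charlier polynomials $C_j(x;\lambda)$ are defined by
\begin{equation}\label{eq:gen}
 \Gamma(\zeta)=(1+\zeta)^xe^{-\lambda\zeta}=\sum_{j\ge0}C_j(x;\lambda)\frac{\zeta^j}{j!}.
\end{equation}
Explicitly, $C_j(x;\lambda)=\sum_i\binom ji(x)_i(-\lambda)^{j-i}$. We omit $\lambda$ when it is clear, and set $C_{-1}=0$. Comparing coefficients in \eqref{eq:gen} and its derivative gives
\begin{align}
 C_j(x;\lambda)&=\sum_{i=0}^j\binom ji(\mu-\lambda)^{j-i}C_i(x;\mu),\label{eq:shift}\\
 xC_j(x)&=C_{j+1}(x)+(j+\lambda)C_j(x)+j\lambda C_{j-1}(x),\label{eq:rec}\\
 xC_j(x-1)&=C_{j+1}(x)+\lambda C_j(x).\label{eq:raise}
\end{align}

\begin{definition}\label{def:adm}
Let $t\ge s\ge2$. A number $\lambda>0$ is \emph{$(s,t)$-admissible} if there are $a_1,\dots,a_{s-1}>0$ such that
\[
 f(x)=\sum_{j=1}^{s-1}a_jC_j(x;\lambda)
\]
satisfies $f(i)\le0$ for $i=0,1,\dots,t-1$.
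\end{definition}

We shall prove the following more general statement.

\begin{theorem}\label{thm:general}
Fix $r\ge2$ and $t\ge s\ge3$. The bounds \eqref{eq:main1}--\eqref{eq:main3} hold with $\Lambda$ replaced by any fixed $(s,t)$-admissible number $\lambda$.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general} and the next lemma.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(a)] If $\lambda$ is $(s,t)$-admissible, then it is $(s+1,t+1)$-admissible.
\item[(b)] If $t\ge s\ge2m\ge2$, then $\ell_m(t-s)$ is $(s,t)$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ be as in Definition~\ref{def:adm}. The polynomial $xf(x-1)$ is nonpositive on $\{0,\dots,t\}$. By \eqref{eq:raise}, it is a combination of $C_1,\dots,C_s$ with all coefficients positive.

(b) By (a) we may assume that $s=2m$. Put $T=t-1\ge m$. The polynomial \eqref{eq:laguerre} with $g=t-s$ is then $C_m(T;\mu)$.

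For $j\le m$ we have $C_j(T;0)=(T)_j>0$. Let $\lambda$ be the least positive number at which one of $C_1(T;\cdot),\dots,C_m(T;\cdot)$ vanishes. It exists because $C_1(T;\mu)=T-\mu$. All these polynomials are nonnegative at $\lambda$. Let $j\ge1$ be the least index with $C_j(T;\lambda)=0$. By \eqref{eq:rec},
\[
 C_{j+1}(T;\lambda)=-j\lambda C_{j-1}(T;\lambda)<0,
\]
so $j=m$. Therefore $\lambda=\ell_m(t-s)$. With this parameter, $C_m(T)=0$ and $C_j(T)>0$ for $0\le j<m$.

Define
\[
 q(x)=\sum_{j=0}^{m-1}\frac{C_j(T)C_j(x)}{j!\,\lambda^j},\qquad f(x)=(x-T)q(x)^2.
\]
Clearly $f(x)\le0$ for $x\le T$. The Christoffel--Darboux identity, obtained by telescoping \eqref{eq:rec}, gives
\[
 (x-T)q(x)=\frac{C_m(x)C_{m-1}(T)-C_{m-1}(x)C_m(T)}{(m-1)!\,\lambda^{m-1}}.
\]
This is a positive multiple of $C_m(x)$. So $f$ is a combination of the products $C_mC_j$, $0\le j<m$, with all coefficients positive.

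From $\Gamma(\zeta)\Gamma(\omega)=e^{\lambda\zeta\omega}\,\Gamma(\zeta+\omega+\zeta\omega)$, the coefficient of $C_i$ in $C_mC_j$ is
\[
 \frac{m!\,j!}{i!}\,[\zeta^m\omega^j]\ e^{\lambda\zeta\omega}(\zeta+\omega+\zeta\omega)^i.
\]
This is nonnegative. For $j<m$ it vanishes when $i=0$ or $i>2m-1$. Now let $j=m-1$ and $1\le i\le2m-1$, and write $i=1+2b+c$ with $c\in\{0,1\}$. Then $b+c\le m-1$, and the term $\zeta^{b+1}\omega^b(\zeta\omega)^c$ of $(\zeta+\omega+\zeta\omega)^i$ makes a positive contribution. Hence $f=\sum_{i=1}^{2m-1}a_iC_i$ with all $a_i>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
The first assertion and (a) follow from \eqref{eq:l12}. By the Laguerre three-term recurrence \cite[Chapter V]{Sz}, the zeros of $L_m^{(\alpha)}$ are the eigenvalues of the symmetric tridiagonal matrix $\mathbf J$ with diagonal entries $2i+\alpha+1$ for $0\le i<m$ and off-diagonal entries $\sqrt{i(i+\alpha)}$ for $1\le i<m$. Here $\alpha=t-s+m-1$.

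For (b), take $m=\lfloor s/2\rfloor$. Then $\mathbf J=t\mathbf I+\sqrt t\,\mathbf J_0+O_s(1)$, where $\mathbf J_0$ is tridiagonal with zero diagonal and off-diagonal entries $\sqrt i$. The eigenvalues of $\mathbf J_0$ are the zeros of $\mathrm{He}_m$, the least of which is $-\eta_m$. This gives (b).

For (c), take $m=\lfloor(t-s)/2\rfloor\le s/2$, so that $\alpha=3m+O(1)$. In the last $\lceil\sqrt m\rceil$ rows and columns of $\mathbf J$, the diagonal entries are $5m+O(\sqrt m)$ and the adjacent entries are $2m+O(\sqrt m)$. The vector with alternating entries $\pm1$ on these coordinates, and zeros elsewhere, has Rayleigh quotient $m+O(\sqrt m)$.
\end{proof}

Definition~\ref{def:adm} only requires $f\le0$ at integers, and this can give a further gain.

\begin{example}
Let $f(x)=(x-1)(x-2)(x-5)=(x)_3-5(x)_2+10x-10$, which is nonpositive on $\{0,\dots,5\}$. Let $\lambda=2.6506\ldots$ be the real zero of $\mu^3-5\mu^2+10\mu-10$. Since $(x)_j=C_j(x;0)$, formula \eqref{eq:shift} gives
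\[
 f=C_3+(3\lambda-5)C_2+(3\lambda^2-10\lambda+10)C_1.
\]
These coefficients are positive. By Lemma~\ref{lem:adm}(a), $\lambda$ is $(s,s+2)$-admissible for every $s\ge4$. So for $t=s+2$ the previous value $3$ can be replaced by $2.651$.
\end{example}

\section{An inequality for set systems}\label{sec:sets}

From now on fix $r\ge2$, $t\ge s\ge3$, an $(s,t)$-admissible number $\lambda$, and a polynomial $f=\sum_ja_jC_j(\cdot;\lambda)$ as in Definition~\ref{def:adm}. Implied constants depend only on these data and on the constant $w$ below.

\begin{lemma}\label{lem:sets}
Fix $w\ge1$. Let $(A_x)_{x\in I}$, with $|I|\le n$, be subsets of a set $D$ of size $M$. Suppose that
\begin{enumerate}
\item[(i)] $|A_x\cap A_y|\le w$ whenever $x\ne y$.
\end{enumerate}
Then
\begin{equation}\label{eq:crude}
 \sum_{x\in I}|A_x|\le n\sqrt{2wM}+2M.
\end{equation}
Suppose in addition that
\begin{enumerate}
\item[(ii)] for each $x$, at most $w|A_x|^2$ indices $y\ne x$ satisfy $|A_x\cap A_y|\ge t$.
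\end{enumerate}
Then
\begin{equation}\label{eq:fine}
 \sum_{x\in I}|A_x|\le n\sqrt{\lambda M}+O(n+M^{s/2}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $M\ge1$.

\emph{Step 1: large sets.} Suppose that $L$ of the sets have size greater than $\sqrt{2wM}$, and let $\Sigma$ be their total size. Then $L\le\Sigma/\sqrt{2wM}$. Applying Cauchy--Schwarz to the number of these sets containing each point, we get
\[
 \frac{\Sigma^2}{M}\le\Sigma+wL^2\le\Sigma+\frac{\Sigma^2}{2M}.
\]
So $\Sigma\le2M$, which proves \eqref{eq:crude}.

For bounded $M$ the bound \eqref{eq:fine} is trivial, so assume that $M$ is large. Put $k=\sqrt{\lambda M}$ and $J=\{x\in I:k\le|A_x|\le\sqrt{2wM}\}$. Since $\Sigma\le 2M$, it suffices to prove that
\begin{equation}\label{eq:goal}
 \sum_{x\in J}(|A_x|-k)=O(|J|+k^s).
\end{equation}
We may assume that $J\ne\emptyset$.

Let $\varepsilon\in(0,1]$ be a constant, to be chosen in Step 3, and assume that $\varepsilon k\ge2$. For $x\in J$ choose $B_x\subseteq A_x$ with
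\[
 |B_x|=\min\{|A_x|,\lfloor(1+\varepsilon)k\rfloor\},
\]
and write $|B_x|=(1+\delta_x)k$. Then $0\le\delta_x\le\varepsilon$, and $\delta_x\ge\varepsilon/2$ if $B_x\ne A_x$. Until $\varepsilon$ is chosen, all implied constants are independent of it.

\emph{Step 2: positive semidefinite kernels.} Let $p_x=|B_x|/M=O(1/k)$, and let $\phi_x(z)=\mathbf 1_{B_x}(z)-p_x$ for $z\in D$. For $1\le j\le s-1$ define
\[
 Q_j(x,y)=j!\sum_{Z\in\binom Dj}\ \prod_{z\in Z}\phi_x(z)\phi_y(z)\qquad(x,y\in J).
\]
Each $Q_j$ is a Gram matrix, so it is positive semidefinite. Its diagonal satisfies
\begin{equation}\label{eq:diag}
 Q_j(x,x)\le\Bigl(\sum_z\phi_x(z)^2\Bigr)^j\le|B_x|^j=O(k^{s-1}).
\end{equation}

Let $x\ne y$, and put
\[
 i=|B_x\cap B_y|\le w,\qquad \mu=Mp_xp_y=\lambda(1+\delta_x)(1+\delta_y).
\]
The number $Q_j(x,y)/j!$ is the coefficient of $\zeta^j$ in $\prod_{z\in D}(1+\phi_x(z)\phi_y(z)\zeta)$. This product equals
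\begin{multline*}
 \bigl(1+(1-p_x)(1-p_y)\zeta\bigr)^{i}\,
 \bigl(1-(1-p_x)p_y\zeta\bigr)^{|B_x|-i}\\
 \times\bigl(1-p_x(1-p_y)\zeta\bigr)^{|B_y|-i}\,
 \bigl(1+p_xp_y\zeta\bigr)^{M-|B_x|-|B_y|+i}.
\end{multline*}
Uniformly for complex $|\zeta|\le1$, the four factors are respectively $(1+\zeta)^i$, $e^{-\mu\zeta}$, $e^{-\mu\zeta}$ and $e^{\mu\zeta}$, each up to an error $O(1/k)$. Their product is $(1+\zeta)^ie^{-\mu\zeta}+O(1/k)$. Cauchy's coefficient estimate and \eqref{eq:gen} give
\begin{equation}\label{eq:limit}
 Q_j(x,y)=C_j(i;\mu)+O(1/k).
\end{equation}

\emph{Step 3: combining the kernels.} By \eqref{eq:shift}, we have $f=\sum_{j=0}^{s-1}\alpha_j(\mu)C_j(\cdot;\mu)$ for fixed polynomials $\alpha_j$. They satisfy $\alpha_j(\lambda)=a_j$ for $j\ge1$, and $\alpha_0(\mu)=\sum_{j\ge1}a_j(\mu-\lambda)^j$. For $j\ge1$ put $c_j=\lambda\alpha_j'(\lambda)/a_j$, and define
\[
 P(x,y)=\sum_{j=1}^{s-1}a_j(1+c_j\delta_x)(1+c_j\delta_y)\,Q_j(x,y).
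\]
This matrix is positive semidefinite, because each $a_j$ is positive.

For $x\ne y$, keep the notation $i,\mu$ and put $\sigma=\delta_x+\delta_y$. Since $\mu-\lambda=\lambda\sigma+\lambda\delta_x\delta_y$, we have
\[
 \alpha_0(\mu)\ge a_1\lambda\sigma,\qquad
 \alpha_j(\mu)=a_j(1+c_j\delta_x)(1+c_j\delta_y)+O(\sigma^2)\quad(j\ge1).
\]
The numbers $C_j(i;\mu)$ are bounded, so \eqref{eq:limit} yields
\[
 P(x,y)\le f(i)-a_1\lambda\sigma+O(\sigma^2)+O(1/k).
\]
Put $\gamma=a_1\lambda/2$. As $0\le\sigma\le2\varepsilon$, we can now fix $\varepsilon$ so small that
\begin{equation}\label{eq:off}
 P(x,y)\le f(|B_x\cap B_y|)-\gamma(\delta_x+\delta_y)+O(1/k)\qquad(x\ne y).
\end{equation}

\emph{Step 4: summation.} The value $f(|B_x\cap B_y|)$ is nonpositive unless $|A_x\cap A_y|\ge t$. By (ii) there are $O(|J|k^2)$ such ordered pairs in $J$, and by (i) each contributes $O(1)$. On the diagonal, \eqref{eq:diag} gives $P(x,x)\le-2\gamma\delta_x+O(k^{s-1})$. Summing these bounds and \eqref{eq:off}, we obtain
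\[
 0\le\sum_{x,y\in J}P(x,y)\le-2\gamma|J|\sum_{x\in J}\delta_x
 +O\Bigl(\frac{|J|^2}{k}+|J|k^2+|J|k^{s-1}\Bigr).
\]
Since $s\ge3$, it follows that $\sum_{x\in J}\delta_xk=O(|J|+k^s)$.

Finally, $|A_x|-k=O(\delta_xk)$ for every $x\in J$. Indeed, either $A_x=B_x$, or $\delta_x\ge\varepsilon/2$ and $|A_x|=O(k)$. This proves \eqref{eq:goal}.
\end{proof}

For averaging we need a bound that is linear in $M$. Put
\[
 \rho_0=\lambda^{1/s}n^{1-1/s}.
\]

\begin{corollary}\label{cor:linear}
Assume (i) and (ii) of Lemma~\ref{lem:sets}, and let $\rho\ge\max\{\rho_0,8\}$. Then
\[
 2\sum_{x\in I}|A_x|-\rho M\le\frac{\lambda n^2}{\rho}+O(n),
\]
uniformly in $M$ and $\rho$.
\end{corollary}

\begin{proof}
If $M\le32wn^2/\rho^2$, then $M^{s/2}=O(n)$. In this case use \eqref{eq:fine} and the inequality $2n\sqrt{\lambda M}\le\rho M+\lambda n^2/\rho$. Otherwise \eqref{eq:crude} gives
\[
 2\sum_x|A_x|\le2n\sqrt{2wM}+4M\le\tfrac12\rho M+\tfrac12\rho M.\qedhere
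\]
\end{proof}

We also record an elementary inequality.

\begin{lemma}\label{lem:tangent}
For integers $a,j\ge0$ and real $\rho>2j$,
\[
 2(a)_{j+1}-\rho\,(a)_j\ge\rho^j\bigl((j+2)(a-j)-(j+1)\rho\bigr).
\]
\end{lemma}

\begin{proof}
Put $y=(a-j)/\rho$. The claim is that
\[
 \rho^{-j}(a)_j\,(2y-1)\ge2y-1+j(y-1).
\]
If $y\ge1/2$, then $\rho^{-j}(a)_j\ge y^j\ge1+j(y-1)$. So the left side is at least $2y-1+j(y-1)+2j(y-1)^2$. If $y<1/2$, then $a<\rho$ and $0\le\rho^{-j}(a)_j\le1$. So the left side is at least $2y-1$, which suffices because $y<1$.
\end{proof}

\section{The shadow of a linear hypergraph}\label{sec:shadow}

Let $H$ be a $K_{s,t}^+$-free linear $r$-graph on a set $V$ of $n$ vertices. Its \emph{shadow} $G$ is the graph on $V$ in which two distinct vertices $u,v$ are adjacent if they lie in an edge of $H$. This edge is unique, and we call it $h_{uv}$. Neighbourhoods $N(v)$ and degrees $d_v$ always refer to $G$. For $R\subseteq V$ put $N(R)=\bigcap_{v\in R}N(v)$; this set is disjoint from $R$. We write $S+x$ for $S\cup\{x\}$.

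For $z\in N(R)$ let
\[
 W_R(z)=\bigcup_{v\in R}\bigl(h_{vz}\setminus\{v\}\bigr).
\]
Note that $z\in W_R(z)$. Call $z$ \emph{$R$-degenerate} if some edge of $H$ contains $z$ and two vertices of $R$. By linearity there are at most $r\binom{|R|}2$ such vertices. From now on put
\[
 w=s^2r^2(t+1).
\]
Part (b) of the next lemma is essentially due to Gao and Chang \cite{GC}.

\begin{lemma}\label{lem:codeg}
Let $R\subseteq V$ with $|R|=s$.
\begin{enumerate}
\item[(a)] There is no $t$-set $Z\subseteq N(R)$ without $R$-degenerate vertices for which the sets $W_R(z)$, $z\in Z$, are pairwise disjoint.
\item[(b)] $|N(R)|\le w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given such a $Z$, consider the sets $h_{vz}\setminus\{v,z\}$ for $(v,z)\in R\times Z$. They avoid $R$ by nondegeneracy. They avoid $Z$, and sets with different $z$ are disjoint, because the sets $W_R(z)$ are disjoint. For fixed $z$ the edges $h_{vz}$ are distinct, so they meet only in $z$. Hence the edges $h_{vz}$ form a copy of $K_{s,t}^+$, a contradiction.

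(b) Each $W_R(z)$ has at most $sr$ elements. If $a\in W_R(z)$, then $z\in h_{va}$ for some $v\in R\setminus\{a\}$. So each vertex $a$ lies in $W_R(z)$ for at most $sr$ values of $z$. Thus each $W_R(z)$ meets $W_R(z')$ for at most $s^2r^2$ values of $z'$, including $z$ itself. If $|N(R)|>w$, then $N(R)$ has at least $s^2r^2t$ nondegenerate vertices, and a greedy choice contradicts (a).
\end{proof}

Now let $|R|=s-1$. Call $z\in N(R)$ \emph{$R$-clean} if it is not $R$-degenerate, and $W_R(z)\cap W_R(z')=\emptyset$ for every other $z'\in N(R)$ that is not $R$-degenerate. Let $N^*(R)$ be the set of $R$-clean vertices, and put $b(R)=|N(R)\setminus N^*(R)|$. (For $r=2$ we always have $b(R)=0$.) We show that $b(R)$ is bounded on average. A related count of overlaps by H\"older's inequality appears in \cite{FG}.

\begin{lemma}\label{lem:unclean}
$\displaystyle\sum_{R\in\binom V{s-1}}b(R)=O(n^{s-1})$.
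\end{lemma}

\begin{proof}
Degenerate vertices contribute $O(1)$ for each $R$. Suppose that $z\in N(R)$ is neither $R$-degenerate nor $R$-clean. Then there are $z'\in N(R)\setminus\{z\}$, $v,v'\in R$ and $a\notin R$ with $a\in h_{vz}\cap h_{v'z'}$. One of the following holds:
\begin{enumerate}
\item[(I)] some edge of $H$ contains $z$, $z'$ and a vertex of $R$;
\item[(II)] the five vertices $v,v',z,z',a$ are distinct.
\end{enumerate}
Indeed, (I) holds if $a\in\{z,z'\}$, and by linearity it also holds if $v=v'$. It suffices to count the triples $(R,z,z')$ of these two types.

Suppose first that $s\ge4$. For $z\ne z'$ put $c_{zz'}=|N(z)\cap N(z')|$. Given $(z,z')$, at most $rc_{zz'}^{s-2}$ sets $R$ are of type (I). For type (II), choose $v\in N(z)\cap N(z')$, then $a\in h_{vz}$, then $v'\in h_{az'}$, and then the other $s-3$ vertices of $R$. This gives at most $r^2c_{zz'}^{s-2}$ sets. By Lemma~\ref{lem:codeg}(b) and double counting,
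\[
 \sum_{z\ne z'}\binom{c_{zz'}}s\le w^2\binom ns,
\]
so $\sum_{z\ne z'}c_{zz'}^s=O(n^s)$. H\"older's inequality now gives
\[
 \sum_{z\ne z'}c_{zz'}^{s-2}\le(n^2)^{2/s}\Bigl(\sum_{z\ne z'}c_{zz'}^s\Bigr)^{1-2/s}
 =O(n^{s-2+4/s})=O(n^{s-1}).
\]

Now let $s=3$, so that $|R|=2$. In type (I), one vertex of $R$ lies in $h_{zz'}$, and the other forms a triangle of $G$ with $z$ and $z'$. In type (II), the vertices $v,a,z'$ form a triangle of $G$, with $z\in h_{va}$ and $v'\in h_{az'}$. In both cases a given triangle arises from $O(1)$ triples. So it suffices to show that $G$ has $O(n^2)$ triangles.

For a vertex $u$, the sets $N(x)\cap N(u)$, $x\in N(u)$, have pairwise intersections of size at most $w$. By \eqref{eq:crude}, $u$ lies in $O(d_u^{3/2})$ triangles. Also $\sum_u\binom{d_u}3\le w\binom n3$, so $\sum_ud_u^3=O(n^3)$. Hence
\[
 \sum_ud_u^{3/2}\le\Bigl(n\sum_ud_u^3\Bigr)^{1/2}=O(n^2).\qedhere
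\]
\end{proof}

\begin{lemma}\label{lem:local}
For every $S\in\binom V{s-2}$ and every $\rho\ge\max\{\rho_0,8\}$,
\[
 2\sum_{x\notin S}|N(S+x)|-\rho\,|N(S)|\le\frac{\lambda n^2}{\rho}+O(n)+2\sum_{x\notin S}b(S+x).
\]
\end{lemma}

\begin{proof}
It suffices to apply Corollary~\ref{cor:linear} with $D=N(S)$ and $A_x=N^*(S+x)$ for $x\notin S$. Condition (i) follows from Lemma~\ref{lem:codeg}(b).

To check (ii), fix $x$, and let $y\ne x$ satisfy $|A_x\cap A_y|\ge t$. Put $R=S\cup\{x,y\}$. By Lemma~\ref{lem:codeg}(a), one of two cases occurs.

\emph{Some $z\in A_x\cap A_y$ is $R$-degenerate.} Since $z$ is neither $(S+x)$-degenerate nor $(S+y)$-degenerate, we must have $y\in h_{xz}$. This leaves at most $r|A_x|$ choices for $y$.

\emph{There are distinct $z,z'\in A_x\cap A_y$ with $W_R(z)\cap W_R(z')\ne\emptyset$.} Choose $v,v'\in R$ and $a\in(h_{vz}\setminus\{v\})\cap(h_{v'z'}\setminus\{v'\})$. By cleanness, $\{v,v'\}$ is contained in neither $S+x$ nor $S+y$. So, interchanging $z$ and $z'$ if necessary, $v=x$ and $v'=y$. Moreover $a\ne z'$, since otherwise $z'\in W_{S+x}(z)\cap W_{S+x}(z')$. Thus $a\in h_{xz}$ and $y\in h_{az'}$. This leaves at most $r^2|A_x|^2$ choices for $y$.

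In total there are at most $2r^2|A_x|^2\le w|A_x|^2$ choices for $y$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

\subsection{The spectral radius of the shadow}

Keep the notation of Section~\ref{sec:shadow}. Let $\A$ be the adjacency matrix of $G$, and let $\rho=\rho(G)$. We prove that
\begin{equation}\label{eq:shadow}
 \rho(G)\le\rho_0+O(n^{1-2/s}).
\end{equation}
We may assume that $n$ is large and that $\rho\ge\rho_0$. Choose a nonnegative vector $\pi$ with $\A\pi=\rho\pi$ and $\sum_u\pi_u=1$. Summing the eigenvalue equations gives
\begin{equation}\label{eq:mean}
 \sum_z\pi_zd_z=\rho.
\end{equation}
Call a vertex $u$ \emph{light} if $d_u\le w(2n/\rho)^{s-1}$, and \emph{heavy} otherwise. Light vertices have degree $O(n^{1-1/s})$.

\begin{lemma}\label{lem:flat}
If $u$ is light, then $\pi_u=O(1/n)$.
\end{lemma}

\begin{proof}
Write $y_+=\max\{y,0\}$. For every nonnegative vector $\xi$ and every vertex $v$, choosing $z_1,\dots,z_s$ one at a time shows that
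\[
 \bigl((\A\xi)_v-s\|\xi\|_\infty\bigr)_+^s\le
 \sum_{\substack{z_1,\dots,z_s\in N(v)\\ \text{distinct}}}\xi_{z_1}\cdots\xi_{z_s}.
\]
By Lemma~\ref{lem:codeg}(b), the sum of the right side over $v$ is at most $w\|\xi\|_1^s$. Therefore
\begin{equation}\label{eq:norm}
 \|\A\xi\|_s\le w^{1/s}\|\xi\|_1+sn^{1/s}\|\xi\|_\infty.
\end{equation}
The eigenvalue equations give $\|\pi\|_\infty\le1/\rho$. So \eqref{eq:norm} with $\xi=\pi$ gives $\rho\|\pi\|_s=O(1)$. With $\xi=\mathbf 1_{N(u)}$ it gives $\|\A\mathbf 1_{N(u)}\|_s=O(n^{1-1/s})$. By H\"older's inequality,
\[
 \rho^2\pi_u=\langle\A\mathbf 1_{N(u)},\pi\rangle
 \le n^{1-2/s}\,\|\A\mathbf 1_{N(u)}\|_s\,\|\pi\|_s=O(n^{2-3/s}/\rho).
\]
Since $\rho^3\ge\lambda^{3/s}n^{3-3/s}$, the lemma follows.
\end{proof}

For $u\in V$ define
\[
 \Phi(u)=\sum_{z\in N(u)}\bigl((s-1)(d_z-s)-(s-2)\rho\bigr).
\]
By $\A\pi=\rho\pi$ and \eqref{eq:mean},
\begin{equation}\label{eq:avg}
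 \sum_u\pi_u\Phi(u)=\rho\sum_z\pi_z\bigl((s-1)(d_z-s)-(s-2)\rho\bigr)=\rho\bigl(\rho-s(s-1)\bigr).
\end{equation}
We now bound $\Phi(u)$ from above.

\emph{Heavy vertices.} Applying Lemma~\ref{lem:codeg}(b) to the $s$-sets containing $u$, we get
\[
 \sum_{z\in N(u)}(d_z-s)_+^{s-1}\le\sum_{z\in N(u)}(d_z-1)_{s-1}\le wn^{s-1}.
\]
If $u$ is heavy, the average of $(d_z-s)_+$ over $N(u)$ is therefore at most $n(w/d_u)^{1/(s-1)}\le\rho/2$. Since $(s-1)/2\le s-2$, it follows that $\Phi(u)\le0$.

\emph{Light vertices.} Let $b_u$ be the sum of $b(R)$ over the $(s-1)$-sets $R$ containing $u$. Sum the inequality of Lemma~\ref{lem:local} for $S=\{u,v_1,\dots,v_{s-3}\}$ over all ordered tuples $(v_1,\dots,v_{s-3})$ of distinct vertices of $V\setminus\{u\}$. There are at most $n^{s-3}$ tuples; for $s=3$ there is just the empty one. Double counting gives
\[
 \sum_{z\in N(u)}\bigl(2(d_z-1)_{s-2}-\rho\,(d_z-1)_{s-3}\bigr)
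 \le\frac{\lambda n^{s-1}}{\rho}+O(n^{s-2}+b_u).
\]
By Lemma~\ref{lem:tangent} with $a=d_z-1$ and $j=s-3$, the left side is at least $\rho^{s-3}\Phi(u)$.

By Lemmas~\ref{lem:unclean} and~\ref{lem:flat},
\[
 \sum_{u\text{ light}}\pi_ub_u=O\Bigl(\frac1n\sum_Rb(R)\Bigr)=O(n^{s-2}).
\]
Substituting the bounds for heavy and light vertices into \eqref{eq:avg}, we obtain
\begin{equation}\label{eq:final}
 \rho^{s-2}(\rho-s^2)\le\frac{\lambda n^{s-1}}{\rho}+O(n^{s-2}).
\end{equation}
Now $\rho\ge\rho_0$ and $\rho_0^s=\lambda n^{s-1}$. Dividing by $\rho^{s-2}$ gives
\begin{equation}\label{eq:solve}
 \rho\le s^2+\lambda(n/\rho_0)^{s-1}+O\bigl((n/\rho_0)^{s-2}\bigr)=\rho_0+O(n^{1-2/s}).
\end{equation}
This proves \eqref{eq:shadow}.

\subsection{The hypergraph bounds}

We use the standard comparison of $H$ with its shadow. Let $(\theta,x)$ satisfy \eqref{eq:eigen}, with $|\theta|=\rho(H)$ and $\sum_v|x_v|^r=1$. Put $y_v=|x_v|^{r/2}$, so that $\|y\|_2=1$. Take absolute values in \eqref{eq:eigen}, multiply by $|x_v|$ and sum over $v$. The AM--GM inequality and linearity then give
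\[
 \rho(H)\le r\sum_{e\in E(H)}\prod_{v\in e}|x_v|
 \le\frac{r}{\binom r2}\sum_{e\in E(H)}\ \sum_{\{u,v\}\in\binom e2}y_uy_v
 =\frac{y^{\mathsf T}\A y}{r-1}\le\frac{\rho(G)}{r-1}.
\]
Also $\binom r2e(H)=e(G)\le n\rho(G)/2$. Hence \eqref{eq:shadow} implies \eqref{eq:main1} and \eqref{eq:main2}, with $\lambda$ in place of $\Lambda$.

\subsection{The Zarankiewicz bound}

Consider a bipartite graph with classes $V$ and $U$ of size $n$, in which any $s$ vertices of $V$ have at most $t-1$ common neighbours. Let it have $\rho n$ edges. We may assume that $n$ is large and that $\rho\ge\rho_0$.

For $S\in\binom V{s-2}$, the subsets $A_x=N(S+x)$ of $N(S)$, where $x\in V\setminus S$, satisfy (i) and (ii) of Lemma~\ref{lem:sets} with $w=t$. Sum Corollary~\ref{cor:linear} over all ordered $(s-2)$-tuples of distinct vertices of $V$. This gives
\[
 \sum_{z\in U}\bigl(2(d_z)_{s-1}-\rho\,(d_z)_{s-2}\bigr)\le\frac{\lambda n^s}{\rho}+O(n^{s-1}).
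\]
By Lemma~\ref{lem:tangent} with $a=d_z$ and $j=s-2$, the left side is at least $n\rho^{s-2}(\rho-s(s-2))$. So \eqref{eq:final} holds, and hence so does \eqref{eq:solve}. This is \eqref{eq:main3} with $\lambda$ in place of $\Lambda$. The proofs of Theorems~\ref{thm:general} and~\ref{thm:main} are complete.\qed

\section{Concluding remarks}

We do not claim that the new constants are sharp. In two families of cases where we keep the old constant, inequality \eqref{eq:fine} is already best possible, so no better bound of that form is available.

For $t=s$, take the graphs of the $q^s$ polynomials of degree less than $s$ over $\mathbb F_q$. They are $q$-subsets of a $q^2$-set, and any two share at most $s-1$ points. Hence \eqref{eq:fine} fails for every $\lambda<1$.

For $s=3$ and $t-1$ a power of $2$, let $q$ be a large power of $2$. Denniston \cite{Den} constructed a set $X$ of $(t-2)q+t-1$ points in $\mathrm{PG}(2,q)$ that meets every line in $0$ or $t-1$ points. Choose a representative vector for each point of $X$. The graphs of the $q^3$ linear forms, restricted to these vectors, are $|X|$-subsets of $X\times\mathbb F_q$. Any two share at most $t-1$ points. Hence \eqref{eq:fine} fails for every $\lambda<t-2$.

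\end{document}
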